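\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On the true degree problem for toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
The \textit{true degree} of a circuit of a toric ideal is the product of its degree and a lattice index. The true degree problem, which goes back to Sturmfels, asks how large the degree of a primitive binomial can be if all circuits have true degree at most $t$. For toric ideals of graphs the answer is exponential in $t$. We show that the answer for arbitrary toric ideals is $2^{2^{\Theta(t)}}$. The lower bound is attained by minimal generators of toric ideals of $3$-uniform hypergraphs, while an exponential bound still holds for signed graphs. The construction also shows that, under the Exponential Time Hypothesis, deciding membership in an affine semigroup takes time doubly exponential in $t$.
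\end{abstract}

\noindent\textbf{Keywords} Toric ideal; Graver basis; Circuit; True degree; Hypergraph; Signed graph\\

\noindent\textbf{MSC2020} 13F65, 13P10, 05B35, 05C65, 90C10

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$ and $\NN=\{0,1,2,\ldots\}$, and $\one_X$ is the indicator vector of a set $X$. An integer vector $u$ is written as $u^+-u^-$, where $u^+$ and $u^-$ are nonnegative and have disjoint supports. Its \textit{degree} is $\deg u=\max\{\|u^+\|_1,\|u^-\|_1\}$. The notation $v\sqsubseteq u$ means that $v^+\le u^+$ and $v^-\le u^-$.

Fix a field $K$, and let $A$ be an integer matrix with nonzero columns $a_1,\ldots,a_m$. Its \textit{toric ideal} is
\[ I_A=\langle X^{u^+}-X^{u^-}\mid u\in\ZZ^m,\ Au=0\rangle\subset K[X_1,\ldots,X_m], \]
and we identify $u$ with its binomial. A nonzero integer vector $u\in\ker A$ is \textit{primitive} if $0$ and $u$ are the only integer vectors $v\in\ker A$ with $v\sqsubseteq u$. It is a \textit{circuit} if its support is minimal and its entries are coprime. The primitive binomials form the Graver basis, which contains the circuits and every reduced Gr\"obner basis of $I_A$, see \cite{S96}.

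Circuits are found by linear algebra, and so one would like to control all primitive binomials by them. Sturmfels first conjectured that the largest degree in the Graver basis is attained by a circuit. After a counterexample of Ho\c{s}ten and Thomas, he introduced a correction factor. The \textit{index} of a circuit $u$ is the index of the lattice $\Lambda=\sum_{i\in\supp u}\ZZ a_i$ in $\QQ\Lambda\cap\ZZ A$, and the \textit{true degree} of $u$ is its degree times its index. The revised conjecture \cite[Conjecture 4.8]{S97} was that primitive binomials have degree at most the largest true degree $t$ of a circuit. (See \cite{H25} for the history.) Tatakis and Thoma disproved it \cite{TT11}, and later found graphs with primitive binomials of degree exponential in $t$ \cite{TT15}. Rychlewicz \cite{R17} proved an exponential upper bound for graphs, and asked what happens for arbitrary toric ideals and, in particular, for hypergraphs. This problem is also among the motivations given by Huh, Kim and Park \cite{HKP} for their description of the primitive binomials of signed graphs.

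The same question arises in integer programming, where the norm of the Graver basis governs the running time of many algorithms. Bria\'nski, Kouteck\'y, Kr\'al', Pek\'arkov\'a and Schr\"oder \cite{BKKPS} proved that this norm is bounded by a function of the norm of the circuits. Their work gives the bound $2^{2^{O(t^2)}}$, see Subsection~\ref{subsec:known}. To our knowledge, nothing better than the exponential lower bound coming from graphs has been known.

In this paper, we close this gap by showing that the optimal bound is $2^{2^{\Theta(t)}}$, see Theorem~\ref{thm:main}. The main new ingredient is the lower bound. It holds for minimal generators of toric ideals of $3$-uniform hypergraphs whose circuits have index one and exponents at most three. In contrast, primitive binomials of signed graphs have degree at most $4^t$. Thus the second exponential appears when columns with two nonzero entries $\pm1$ are replaced by columns with three ones. Lastly, we use the construction to show that the parameterized algorithm of \cite{BKKPS} cannot be made faster than doubly exponential unless the Exponential Time Hypothesis fails, see Theorem~\ref{thm:eth}.

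\section{Preliminaries}

We fix the terminology for subspaces, recall the known bounds, and then associate a hypergraph with a network.

\subsection{Basic notions for subspaces and matroids}

Let $E$ be a finite set and $W$ a subspace of $\QQ^E$. Primitive vectors and circuits of $W$ are defined as above, with $W$ in place of $\ker A$. Every $u\in W\cap\ZZ^E$ is a sum of primitive vectors $v\sqsubseteq u$. The supports of the circuits are the circuits of a matroid on $E$, the column matroid of any matrix with kernel $W$. We use the word circuit for the support as well. Let $r$ be the rank function of this matroid, and let $c(W)$ be the largest size of a circuit, with $c(0)=0$.

For $Z\subset E$, let $W|Z$ consist of the vectors of $W$ supported in $Z$, and let $W/Z$ be obtained from $W$ by deleting the coordinates in $Z$. These are restriction and contraction of the matroid, and they produce the \textit{minors} of $W$. Put $\lambda_W(X)=r(X)+r(E\setminus X)-r(E)$. The following facts are standard, see \cite{Oxley}.
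\begin{itemize}
\item[(F1)] Up to a scalar, every circuit of $W/Z$ comes from a circuit of $W$ by deleting coordinates. Hence, neither $c(W)$ nor the largest absolute value of an entry of a circuit increases on taking minors.
\item[(F2)] $\lambda_{W/Z}(X\setminus Z)\le\lambda_W(X)$.
\item[(F3)] $W$ has codimension $\lambda_W(X)$ in $(W/X)\oplus(W/(E\setminus X))$, and codimension $r(X)$ in $(W/X)\oplus\QQ^X$.
\end{itemize}

\begin{theorem}[\cite{Edmonds}]\label{thm:edmonds}
For two matroids on a set $F$ with rank functions $r_1$ and $r_2$, the largest size of a common independent set is $\min_{X\subset F}\,(r_1(X)+r_2(F\setminus X))$.
\end{theorem}

\subsection{Known results on primitive binomials}\label{subsec:known}

For graphs, the true degree problem is solved up to the base of the exponential.

\begin{theorem}[\cite{TT15,R17}]
Every circuit of the toric ideal of a graph has index one. If the circuits have degree at most $t$, then the primitive binomials have degree at most $t^2e^{2t/e}$, and there are graphs for which this degree is $2^{\Omega(t)}$.
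\end{theorem}

Let $c_1$ be the largest $\ell_1$-norm of a circuit of $A$. By \cite{BKKPS}, $A$ is row-equivalent to a rational matrix of dual tree-depth at most $c_1^2$ whose entries have $O(\log c_1)$ bits. An integer matrix $B$ of dual tree-depth $d$ has primitive vectors of $\ell_1$-norm at most $(2\|B\|_\infty+1)^{2^d-1}$, see \cite{KPW}. Together these give the bound $2^{2^{O(t^2)}}$. We will not use the notion of tree-depth in our proofs.

A \textit{signed graph} $(G,\tau)$ is a simple graph with a sign $\tau(e,v)\in\{1,-1\}$ for each edge $e$ and each end $v$ of $e$. These signs are the nonzero entries of its incidence matrix. A cycle is \textit{odd-signed} if the two signs at a vertex agree for an odd number of its vertices, and \textit{even-signed} otherwise. A cycle of length two, formed by two copies of one edge, is even-signed. We need the following part of \cite[Theorem 3.1]{HKP}, and the classical description of circuits \cite{Zas}.

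\begin{theorem}[\cite{HKP,Zas}]\label{thm:HKP}
Let $A$ be the incidence matrix of a signed graph.
\begin{itemize}
\item[\rm(i)] For a primitive vector $u$, take $|u_e|$ copies of each edge $e$. The resulting multigraph is connected, its blocks are cycles of length at least two, and each vertex lies in at most two blocks. If there is only one block, it is even-signed. Otherwise, every block that meets just one other block is odd-signed.
\item[\rm(ii)] An even-signed cycle of the graph is a circuit. So is the union of two odd-signed cycles that share exactly one vertex, or that are disjoint and joined by a path meeting them only at its ends.
\end{itemize}
\end{theorem}

\subsection{Flows in a network and their associated binomials}

A \textit{network} $\Gamma$ is an orientation of a simple graph without isolated vertices, in which some vertices of degree one are \textit{marked}. Paths and cycles always refer to the underlying graph. For an integer vector $x$ indexed by the arcs, let $\partial x(v)$ be the sum of $x$ over the arcs leaving $v$ minus the sum over the arcs entering $v$. We say that $x$ is \textit{admissible at} $v$ if
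\[ \partial x(v)=0\ \text{ when $v$ is unmarked},\qquad \partial x(v)\in3\ZZ\ \text{ when $v$ is marked}. \]
A \textit{flow} is a vector that is admissible at every vertex.

\begin{definition}
The $3$-uniform hypergraph $H(\Gamma)$ is built on the vertices of $\Gamma$ as follows.
\begin{itemize}
\item[(a)] For each arc $a$ from $u$ to $v$, add two vertices $a',a''$ and the edges $e_a^+=\{u,a',a''\}$ and $e_a^-=\{v,a',a''\}$.
\item[(b)] For each marked vertex $v$, add three vertices, and add all four triples of the set formed by them and $v$. We call these edges the \textit{tetrahedron} at $v$.
\end{itemize}
\end{definition}

For a hypergraph $H$, let $A(H)$ be its vertex-edge incidence matrix and $I_H=I_{A(H)}$. If $H$ is uniform, then $I_H$ is homogeneous. For a flow $x$, define a vector $\hat x$ on the edges of $H(\Gamma)$ by $\hat x(e_a^{\pm})=\pm x_a$, and as follows on the tetrahedron at $v$: the three edges containing $v$ get $y=-\partial x(v)/3$, and the fourth edge gets $-2y$.

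\begin{observation}\label{obs:kernel}
The map $x\mapsto\hat x$ is a bijection from the flows of $\Gamma$ onto the integer kernel of $A(H(\Gamma))$.
\end{observation}

\begin{proof}
The equations at $a'$ and $a''$ say that the values on $e_a^+$ and $e_a^-$ are $x_a$ and $-x_a$ for some $x_a$. The equations at the three new vertices of a tetrahedron say that its values are $y,y,y,-2y$ for some $y$. The equation at a vertex $v$ of $\Gamma$ is then $\partial x(v)=0$ or $\partial x(v)+3y=0$, according as $v$ is unmarked or marked.
\end{proof}

The proof of the next proposition is in the Appendix.

\begin{proposition}\label{prop:circuits}
If every path of $\Gamma$ has at most $\ell$ edges, then every circuit of $I_{H(\Gamma)}$ has index one, exponents at most $3$, and degree at most $3\ell+5$.
\end{proposition}

\section{The main results}

Subsection~\ref{subsec:degree} answers the true degree problem, and Subsection~\ref{subsec:member} gives an algorithmic counterpart.

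\subsection{Degrees of primitive binomials}\label{subsec:degree}

Let $F(t)$ be the supremum of the degrees of primitive binomials over all toric ideals whose circuits have true degree at most $t$. Define $F'(t)$ in the same way using the ordinary degree of circuits, so that $F(t)\le F'(t)$.

\begin{theorem}\label{thm:main}
For every integer $t\ge23$,
\[ 2^{2^{\lfloor (t-5)/18\rfloor}}\le F(t)\le F'(t)\le 2^{2^{13t}}. \]
\end{theorem}

Each bound comes from a more precise statement. We call a binomial $X^{u^+}-X^{u^-}$ of $I_A$ \textit{indispensable} if $u^+$ and $u^-$ are the only two vectors $w\in\NN^m$ with $Aw=Au^+$. Such a binomial is primitive, since $u^+-v$ is one of these vectors whenever $v\sqsubseteq u$ is an integer vector in $\ker A$. Up to sign, it belongs to every generating set of $I_A$ consisting of binomials, and hence to every reduced Gr\"obner basis.

\begin{theorem}\label{thm:lower}
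For every $k\ge1$ there is a $3$-uniform hypergraph $H$, with $m$ edges say, such that the following hold:
\begin{itemize}
\item[\rm(i)] Every circuit of $I_H$ has index one, exponents at most $3$, and degree at most $18k+5$.
\item[\rm(ii)] $I_H$ has an indispensable binomial of degree at least $\max\{2^{2^k},\,m/18\}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:upper}
Suppose that every circuit of $A$ has at most $s$ nonzero entries, each of absolute value at most $\kappa\ge1$. Then every primitive vector $u$ satisfies $\|u\|_1\le(2\kappa\cdot\kappa!)^{2^{6s}}$.
\end{theorem}

These are proved in Subsections~\ref{sec:lower} and~\ref{sec:upper}. Theorem~\ref{thm:main} follows at once. For the lower bound take $k=\lfloor(t-5)/18\rfloor$. For the upper bound take $s=2t$ and $\kappa=t$, and use $2t\cdot t!\le2^{2^t}$. We do not determine the best constant in the top exponent.

By Theorem~\ref{thm:lower}(ii), the answer $2^{2^{\Theta(t)}}$ does not change if primitive binomials are replaced by elements of reduced Gr\"obner bases, or by minimal generators of homogeneous toric ideals. It also shows that a minimal generator can have degree linear in the number $m$ of variables while all circuits have degree $O(\log\log m)$. Since $\deg u\le\|u\|_1\le2\deg u$, the best function bounding the $\ell_1$-norm of the Graver basis in the theorem of \cite{BKKPS} is $2^{2^{\Theta(c_1)}}$.

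Signed graphs behave like graphs. The following is proved in the Appendix by extending the argument of \cite{R17}.

\begin{proposition}\label{prop:signed}
If the circuits of the toric ideal of a signed graph have degree at most $t$, then its primitive binomials have degree at most $4^t$.
\end{proposition}

\subsection{The membership problem for affine semigroups}\label{subsec:member}

The \textit{membership problem} asks, given $A$ and $b$, whether $Az=b$ has a solution $z\in\NN^m$. By \cite{BKKPS}, it can be solved in time $f(t)\cdot L^{O(1)}$ for some function $f$, where $L$ is the size of the input. We use the Exponential Time Hypothesis (ETH) through the following consequence \cite{IPZ}: satisfiability of $3$-CNF formulas with $q$ clauses cannot be decided in time $2^{o(q)}$.

\begin{theorem}\label{thm:eth}
Assuming ETH, no algorithm solves the membership problem in time $2^{2^{t/25}}\cdot L^{O(1)}$, where $t$ is the largest true degree of a circuit of $A$. This holds even if $A$ is the incidence matrix of a $3$-uniform hypergraph and $b$ is written in unary.
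\end{theorem}

The proof is in Subsection~\ref{sec:eth}. Knop, Pilipczuk and Wrochna \cite{KPW} proved a doubly exponential lower bound for the parameter dual tree-depth. Their large numbers are produced by linear equations, which makes the circuits large too. Ours are produced by integrality, and the circuits stay small.

\section{Properties of switches and of long circuits}

This section contains the tools for the proofs. We start with the gadget behind both lower bounds.

\begin{definition}
An $N$\textit{-switch} is a network with an unmarked vertex $\rho$, the \textit{root}, and a positive integer vector $g$ of \textit{capacities} on the arcs, such that
\begin{itemize}
\item[(a)] the integer vectors $x$ with $0\le x\le g$ that are admissible at every vertex other than $\rho$ are exactly $0$ and $g$;
\item[(b)] $\partial g(\rho)=-N$.
\end{itemize}
We say that the switch is \textit{off} if $x=0$ and \textit{on} if $x=g$.
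\end{definition}

So a switch delivers either nothing or exactly $N$ units to its root. Let
\[ N_0=3,\qquad N_{k+1}=N_k(N_k-1), \]
which gives $3,6,30,870,756030,\ldots$. Each $N_k$ is divisible by $3$. Since $N_{k+1}-1\ge(N_k-1)^2$, we have $N_k>2^{2^k}$.

\begin{lemma}\label{lem:switch}
For every $k\ge0$ there is an $N_k$-switch $S_k$ with $3N_k-8$ arcs, in which the arc at each marked vertex has capacity $3$. Its paths have at most $\max\{1,6k\}$ edges, and those starting at the root have at most $3k+1$ edges.
\end{lemma}

\begin{proof}
Let $S_0$ be one arc of capacity $3$ from a marked vertex to the root. Given $S_k$, put $N=N_k$. Take $N$ copies of $S_k$ with roots $u_1,\ldots,u_N$, one copy with all arcs reversed and with root $u_0$, and a new root $\rho$. For each $j\in[N]$, add an arc $u_j\to u_0$ of capacity $1$ and an arc $u_j\to\rho$ of capacity $N-1$. This is $S_{k+1}$, see Figure~\ref{fig:switch}. It has $(N+1)(3N-8)+2N=3N_{k+1}-8$ arcs.

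\begin{figure}[ht!]
\centering
\begin{tikzpicture}[>=stealth]
\node[draw] (a) at (0,1) {$S_k$};
\node[draw] (b) at (0,-1) {$S_k$};
\node (u1) at (2,1) {$u_1$};
\node (uN) at (2,-1) {$u_N$};
\node at (0,0.1) {$\vdots$};
\node at (2,0.1) {$\vdots$};
\node (r) at (6,1) {$\rho$};
\node (u0) at (6,-1) {$u_0$};
\node[draw] (c) at (9,-1) {$S_k$ reversed};
\draw[->,double] (a) -- node[above] {$N$} (u1);
\draw[->,double] (b) -- node[above] {$N$} (uN);
\draw[->,double] (u0) -- node[above] {$N$} (c);
\draw[->] (u1) -- node[above] {$N-1$} (r);
\draw[->] (uN) -- node[pos=0.85,below right] {$N-1$} (r);
\draw[->] (u1) -- node[pos=0.2,below] {$1$} (u0);
\draw[->] (uN) -- node[below] {$1$} (u0);
\end{tikzpicture}
\caption{The switch $S_{k+1}$. A double arrow shows the amount exchanged between a copy and its own root.}\label{fig:switch}
\end{figure}

The capacity vector $g$ is admissible away from $\rho$, and it delivers $N(N-1)$ units to $\rho$. Let $0\le x\le g$ be admissible away from $\rho$. Each of the $N+1$ copies is then on or off. For $j\in[N]$, the two new arcs leaving $u_j$ have total capacity $N$. Hence both are saturated if the $j$th copy is on, and both carry $0$ if it is off. Therefore the amount entering $u_0$ on the new arcs is the number of $j\in[N]$ whose copy is on. This amount is $N$ if the reversed copy is on, and $0$ if it is off. Thus $x=g$ or $x=0$.

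The new arcs form a $K_{2,N}$, and each copy meets the rest of the network only in its root. So a path that does not lie in one copy is a path of $K_{2,N}$, possibly extended at each end into a copy through the root of that copy. A path of $K_{2,N}$ has at most $4$ edges, and at most $3$ if it starts at $\rho$. This gives the bounds $4+2(3k+1)=6(k+1)$ and $3+(3k+1)=3(k+1)+1$.
\end{proof}

We turn to the upper bound. Fix a positive integer $\kappa$ and let $\Delta=\kappa\cdot\kappa!$. For a subspace $W$, let $\gamma(W)$ be the largest $\ell_1$-norm of a primitive vector, with $\gamma(0)=1$, and define $h(W)\ge0$ by
\[ 2\Delta\,\gamma(W)=(2\Delta)^{2^{h(W)}}. \]
The next lemma rests on the usual ordering argument for zero-sum sequences, as in \cite{Lambert}.

\begin{lemma}\label{lem:split}
Suppose that the entries of the circuits of $W\subset\QQ^E$ have absolute value at most $\kappa$. Then for every $X\subset E$,
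\[ h(W)\le\lambda_W(X)+\max\{h(W/X),\,h(W/(E\setminus X))\}\qquad\text{and}\qquad h(W)\le r(X)+h(W/X). \]
\end{lemma}

\begin{proof}
Write $W$ as the kernel of a matrix $[\,I\mid B\,]$, after permuting coordinates. Each entry of $B$ is, up to sign, a ratio of two entries of a circuit. Multiplying by $\kappa!$, we see that $W$ is the kernel of an integer matrix whose entries have absolute value at most $\Delta$.

Let $a$ be a row of this matrix, let $V\subset\QQ^E$ be any subspace, and let $V'=\{x\in V\mid a\cdot x=0\}$. We show that $h(V')\le h(V)+1$. Write a primitive vector $u$ of $V'$ as $v_1+\cdots+v_p$, where each $v_i\sqsubseteq u$ is primitive in $V$. The integers $a\cdot v_i$ have absolute value at most $D=\Delta\gamma(V)$. Their sum is zero, and no proper nonempty subsum is zero. If $p>1$, order them by adding a positive term when the current sum is at most $0$, and a negative term otherwise. The $p$ partial sums are distinct integers in $(-D,D]$. Hence $p\le2D$ and $\|u\|_1\le2\Delta\gamma(V)^2$, that is, $2\Delta\gamma(V')\le(2\Delta\gamma(V))^2$.

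If $W$ has codimension $d$ in $V$, then $W$ is cut out of $V$ by $d$ such rows, and so $h(W)\le h(V)+d$. The lemma follows from (F3), because $h(V_1\oplus V_2)=\max\{h(V_1),h(V_2)\}$ and $h(\QQ^X)=0$.
\end{proof}

To apply Lemma~\ref{lem:split}, we need sets $X$ with $\lambda_W(X)$ small. Disjoint circuits $D_0,\ldots,D_q$ of $W$ with union $U$ are \textit{skew} if $\dim W|U=q+1$. Rescaling coordinates does not change the matroid. So, in the rest of this section, we always rescale so that $W|U$ is spanned by $\one_{D_0},\ldots,\one_{D_q}$. A \textit{level set} of a vector $x$ on $D_j$ is a nonempty set of the form $\{e\in D_j\mid x_e=\alpha\}$.

\begin{lemma}\label{lem:level}
Let $D_0,\ldots,D_q$ be skew circuits with union $U$. Let $x\in W$ have $R=\supp(x)\setminus U\ne\emptyset$, and let $L_j$ be a level set of $x$ on $D_j$ for each $j$. Suppose that every vector of $W|(U\cup R)$ that is constant on each $L_j$ lies in $\QQ x+W|U$. Then
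\[ c(W)\ge|R|+\sum_{j=0}^q|D_j\setminus L_j|. \]
The assumption holds whenever $R$ is a circuit of $W/U$.
\end{lemma}

\begin{proof}
By subtracting multiples of the $\one_{D_j}$, we may assume that $x$ vanishes on each $L_j$. Its support is then $R\cup\bigcup_j(D_j\setminus L_j)$. A vector of $W$ supported in this set has the form $\alpha x+\sum_j\beta_j\one_{D_j}$ and vanishes on $L_j$, so every $\beta_j$ is zero. Hence this set is a circuit. If $R$ is a circuit of $W/U$, then $W|(U\cup R)=\QQ x+W|U$.
\end{proof}

Seymour showed that contracting a longest circuit of a connected matroid shortens the longest circuit, see \cite{DOO}. Iterating this is what leads to quadratic exponents such as the one in Subsection~\ref{subsec:known}. We use the following quantitative form. For related results, see \cite{TvC} on graphs and \cite{McG} on skew circuits of binary matroids. The reduction to a minor in the proof is the usual derivation of Tutte's linking theorem from Theorem~\ref{thm:edmonds}.

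\begin{lemma}\label{lem:separate}
Let $C$ be a circuit of $W\subset\QQ^E$ of size $s=c(W)$, and let $\delta$ be an integer with $0\le\delta\le s/4$. Then there is $Y\subset E\setminus C$ such that $\lambda_W(Y)\le\delta$ and $c(W/(C\cup Y))\le s-\delta-1$.
\end{lemma}

\begin{proof}
Let $D_0=C$. As long as possible, choose a circuit $D_i$ of $W/(D_0\cup\cdots\cup D_{i-1})$ with $|D_i|\ge s-\delta\ge3s/4$. Let $D_q$ be the last one.

We check by induction that $D_0,\ldots,D_i$ are skew circuits of $W$. Lift the circuit $D_i$ to a vector $x\in W$. If $x$ is not constant on some $D_j$ with $j<i$, then Lemma~\ref{lem:level} gives $s\ge|D_i|+|D_j|/2\ge9s/8$, which is impossible. So $x$ can be chosen to vanish on $D_0\cup\cdots\cup D_{i-1}$, as required.

Put $T=D_1\cup\cdots\cup D_q$, $U=C\cup T$, and
\[ k=\min\{\lambda_W(Y)\mid T\subset Y\subset E\setminus C\}. \]
Since $c(W/U)\le s-\delta-1$, by (F1) it is enough to show that $k\le\delta$. We assume $k\ge1$.

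Apply Theorem~\ref{thm:edmonds} to the matroids of $W/C$ and $W/T$, restricted to $E\setminus U$. As $r(C)+r(T)=r(U)$, they have a common independent set $I$ of size $k+r(E)-r(U)$. Let $I_0$ be a maximal subset of $I$ that is independent in $W/U$. Then $|I_0|\le r(E)-r(U)$, so there are distinct elements $y_1,\ldots,y_k\in I\setminus I_0$. Consider the minor
\[ W'=\big(W|(U\cup I_0\cup\{y_1,\ldots,y_k\})\big)/I_0 . \]
We have $c(W')\le s$ and $W'|U=W|U$. For each $i$ there is $x_i\in W'$ with $\supp(x_i)\setminus U=\{y_i\}$. Since $I$ is independent in $W/T$ and in $W/C$, the following holds.
\begin{itemize}
\item[$(\ast)$] A nontrivial linear combination of $x_1,\ldots,x_k$ is not constant on $C$, and it is not constant on at least one of $D_1,\ldots,D_q$.
\end{itemize}
From now on, Lemma~\ref{lem:level} is applied in $W'$.

\begin{claim}\label{claim:two}
Each $x_i$ is nonconstant on exactly one $D_{j(i)}$ with $j(i)\ge1$. It has exactly two level sets on $C$, with sizes between $\frac{s-\delta}2+1$ and $\frac{s+\delta}2-1$. It has exactly two level sets on $D_{j(i)}$, each of size less than $s/2$.
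\end{claim}

\begin{proof}
Suppose that $x_i$ has $p_j$ level sets on $D_j$. Choosing the smallest ones in Lemma~\ref{lem:level} gives
\[ s\ge1+\sum_{j=0}^q\Big(1-\frac1{p_j}\Big)|D_j|. \]
By $(\ast)$, $p_0\ge2$ and $p_j\ge2$ for some $j\ge1$. The sum is at least $\frac s2+\frac{3s}8+\frac{3s}8$ if there are two such $j$, at least $\frac{2s}3+\frac{3s}8$ if $p_0\ge3$, and at least $\frac s2+\frac s2$ if $p_j\ge3$. All three cases are impossible.

On $C$ and on $D_{j(i)}$, the complement of a level set is therefore a level set. So Lemma~\ref{lem:level} gives $1+|L|+|L'|\le s$ for any level sets $L\subset C$ and $L'\subset D_{j(i)}$. We can choose $|L'|\ge(s-\delta)/2$, and we can choose $|L|\ge s/2$. The bounds follow.
\end{proof}

Thus each $x_i$ partitions $C$ into two parts, and these $k$ partitions are distinct by $(\ast)$. Two such partitions \textit{cross} if every part of one meets every part of the other.

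\begin{claim}\label{claim:cross}
No two of these partitions cross.
\end{claim}

\begin{proof}
Suppose that the partitions of $x_i$ and $x_l$ cross. After scaling and subtracting multiples of $\one_C$, both vectors take the values $0$ and $1$ on $C$. The level set $\{x_i-x_l=0\}$ and the level set $\{x_i+x_l=1\}$ partition $C$. Let $L_0$ be one of them with $|L_0|\le s/2$, and let $x=x_i\mp x_l$ be the corresponding vector. The only combinations of $x_i$ and $x_l$ that are constant on $L_0$ are the multiples of $x$. So Lemma~\ref{lem:level} applies, and for any level sets $L_j$ of $x$ on $D_j$,
\begin{equation}\label{eq:cross}
\sum_{j=1}^q|D_j\setminus L_j|<\frac s2 .
\end{equation}
If $j(i)\ne j(l)$, then $x$ is nonconstant on both $D_{j(i)}$ and $D_{j(l)}$. The sum can then be made at least $3s/4$, a contradiction.

So $D_{j(i)}=D_{j(l)}=D$. By \eqref{eq:cross} and Claim~\ref{claim:two}, every level set of $x$, $x_i$ or $x_l$ on $D$ has more than $|D|-s/2\ge|D|/3$ elements. Hence no three of these level sets are pairwise disjoint. By $(\ast)$, $x_i$ and $x_l$ partition $D$ differently, so the pair $(x_i,x_l)$ takes three or four values on $D$. If it takes four, then $x$ takes at least three values on $D$, a contradiction. If it takes three, consider the three corresponding subsets of $D$. One is a level set of $x_i$ and another is a level set of $x_l$. The third differs from each of these two in exactly one of $x_i$ and $x_l$, and so it is a level set of $x$. This is again a contradiction.
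\end{proof}

By Claim~\ref{claim:two}, every part of our partitions has more than $s/3$ elements. Let $P$ be minimal under inclusion among all the parts. By Claim~\ref{claim:cross} and minimality, the partition of $x_i$ has a part $P_i\supset P$. If $P_i$ and $P_l$ are incomparable, then $P_i\cup P_l=C$ by Claim~\ref{claim:cross}. Then $P$, $C\setminus P_i$ and $C\setminus P_l$ are three disjoint parts, which is impossible. So $P_1,\ldots,P_k$ form a chain of distinct sets. Their sizes lie in an interval of length $\delta-2$, and hence $k\le\delta-1$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Obtain $\Gamma$ from $S_k$ by adding a marked vertex and an arc of capacity $N_k$ from the root to it. Let $g$ be the capacity vector of $\Gamma$, and let $H=H(\Gamma)$. By Lemma~\ref{lem:switch}, every path of $\Gamma$ has at most $\max\{6k,3k+2\}=6k$ edges. Thus (i) follows from Proposition~\ref{prop:circuits}.

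Since $3$ divides $N_k$, the vector $g$ is a flow. Since $S_k$ is a switch, $0$ and $g$ are the only flows $x$ with $0\le x\le g$. We show that $u=\hat g$ is indispensable. Let $w$ be a nonnegative integer vector with $A(H)w=A(H)u^+$. By Observation~\ref{obs:kernel}, $u^+-w=\hat x$ for a flow $x$, and $\hat x\le u^+$. On the edges $e_a^+$ and $e_a^-$, this inequality reads $x_a\le g_a$ and $-x_a\le0$. Hence $x=0$ or $x=g$, that is, $w=u^+$ or $w=u^-$. (As in \cite{TT19}, it is the subdivision of edges that turns a primitive binomial into an indispensable one.)

The last arc shows that $\deg u\ge N_k>2^{2^k}$. The network has fewer than $3N_k$ arcs and no more marked vertices than arcs. So $m\le18N_k$, which proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It suffices to show that $h(W)\le6\,c(W)$ for every subspace $W\subset\QQ^E$ whose circuits have entries of absolute value at most $\kappa$. By (F1), this class of subspaces is closed under minors. We use induction on $|E|$. The case $W=0$ is clear, so let $C$ be a circuit of size $s=c(W)\ge1$.

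Define integers $0=\delta_0<\delta_1<\cdots<\delta_J=\lfloor s/4\rfloor$ by $\delta_{j-1}=\lfloor\delta_j/2\rfloor$, where $J=0$ if $s<4$. Put $\sigma_j=\delta_0+\cdots+\delta_j$, so that $\sigma_j\le2\delta_j$. Let $Y_j$ be given by Lemma~\ref{lem:separate} for $\delta_j$, and put $Z_j=Y_0\cup\cdots\cup Y_j$ and $Z_{-1}=\emptyset$. Let $V_j$ be obtained from $W$ by deleting all coordinates outside $Y_j\setminus Z_{j-1}$.

Apply Lemma~\ref{lem:split} to $W/Z_{j-1}$ with $X=Y_j\setminus Z_{j-1}$. By (F2),
\[ h(W/Z_{j-1})\le\delta_j+\max\{h(W/Z_j),\,h(V_j)\}\qquad(0\le j\le J). \]
Combining these inequalities,
\begin{equation}\label{eq:max}
h(W)\le\max\{\sigma_0+h(V_0),\ \ldots,\ \sigma_J+h(V_J),\ \sigma_J+h(W/Z_J)\}.
\end{equation}
We bound each term by $6s$. The induction hypothesis applies to every minor of $W/C$. First, $V_0$ is such a minor and $\sigma_0=0$, so the first term is at most $6s$. For $j\ge1$, $V_j$ is a minor of $W/(C\cup Y_{j-1})$ and $\sigma_j\le2\delta_j\le4\delta_{j-1}+2$. Hence
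\[ \sigma_j+h(V_j)\le(4\delta_{j-1}+2)+6(s-\delta_{j-1}-1)\le6s. \]
Finally, $C$ has rank at most $s-1\le4\delta_J+2$ in $W/Z_J$. The second inequality of Lemma~\ref{lem:split} gives
\[ \sigma_J+h(W/Z_J)\le2\delta_J+(4\delta_J+2)+6(s-\delta_J-1)\le6s. \]
By \eqref{eq:max}, $h(W)\le6s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eth}}\label{sec:eth}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Take a $3$-CNF formula with $q$ clauses, where $q$ is large. Introduce a $0/1$ unknown for each literal, and require that the unknowns of opposite literals sum to $1$. For each clause, introduce two more $0/1$ unknowns, and require that these and the unknowns of the literals of the clause sum to $3$. We get at most $4q$ equations in $p\le8q$ unknowns $\xi_1,\ldots,\xi_p$, which have a $0/1$ solution if and only if the formula is satisfiable.

Split the equations into $n=\lceil\log_2q\rceil$ groups of at most $\ell=\lceil4q/n\rceil$ equations. Combine each group into one equation with the weights $1,6,6^2,\ldots$. Both sides of every original equation lie between $0$ and $5$. So, for $0/1$ vectors, the system is equivalent to
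\begin{equation}\label{eq:system}
\sum_{i=1}^pc_{il}\,\xi_i=d_l\qquad(l\in[n]),\qquad\text{where }0\le c_{il},d_l<6^\ell.
\end{equation}
Let $k$ be least with $N=N_k\ge n6^\ell$. Then $2^{2^{k-1}}<N_{k-1}<n6^\ell$. Hence $k\le\log_2q+O(1)$ and $N\le(n6^\ell)^2=2^{O(q/\log q)}$. Put $c_{i0}=N-\sum_{l\in[n]}c_{il}\ge0$.

Let $\Gamma$ consist of $p$ copies of $S_k$ with roots $u_1,\ldots,u_p$, new vertices $w_0,\ldots,w_n$, and an arc $u_i\to w_l$ of capacity $c_{il}$ for all $i$ and $l$. Here capacity zero is allowed. Let $g$ be the capacity vector. Consider the integer vectors $0\le x\le g$ that are admissible at all vertices other than $w_0,\ldots,w_n$. In such a vector, each copy is on or off, and the new arcs leaving $u_i$ are accordingly all saturated or all zero. So these vectors correspond to the vectors $\xi\in\{0,1\}^p$, and $w_l$ receives $\sum_ic_{il}\xi_i$ units.

Fix $j\in\{0,\ldots,p\}$ and put $d_0=jN-\sum_{l\in[n]}d_l$. Then \eqref{eq:system} has a solution with exactly $j$ ones if and only if some such $x$ has $\partial x(w_l)=-d_l$ for all $0\le l\le n$.

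\begin{claim}
The last condition is an instance of the membership problem for $A(H(\Gamma))$.
\end{claim}

\begin{proof}
We define $b$, and consider a nonnegative integer solution $z$ of $A(H(\Gamma))z=b$. Put $b(a')=b(a'')=g_a$ for each arc $a$. These equations say that $z(e_a^+)=x_a$ and $z(e_a^-)=g_a-x_a$ with $0\le x_a\le g_a$.

At an unmarked vertex $v$, the left side is then $\partial x(v)+g^{\rm in}(v)$, where $g^{\rm in}(v)$ is the total capacity entering $v$. So we prescribe $\partial x(v)$ by putting $b(w_l)=g^{\rm in}(w_l)-d_l$, and $b(v)=g^{\rm in}(v)$ for the other unmarked vertices.

At a marked vertex $v$, put $b(v)=3$, and put $b=2$ at the three new vertices of its tetrahedron. The latter equations say that the tetrahedron has values $y,y,y,2-2y$ with $y\in\{0,1\}$. The arc $a$ at $v$ has capacity $3$, so the equation at $v$ can be satisfied exactly when $x_a\in\{0,3\}$. This is admissibility at $v$.
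\end{proof}

Thus satisfiability is decided by $p+1$ instances of the membership problem. Each can be built in time $2^{O(q/\log q)}$, even with $b$ in unary. A path of $\Gamma$ either lies in one copy of $S_k$, or is a path of $K_{p,n+1}$ extended into at most two copies. So it has at most $(2n+2)+2(3k+1)\le8\log_2q+O(1)$ edges. By Proposition~\ref{prop:circuits}, $t\le24\log_2q+O(1)$. An algorithm as in the theorem would decide satisfiability in time
\[ 2^{O(q^{24/25})}\cdot2^{O(q/\log q)}=2^{o(q)}, \]
which contradicts ETH.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:circuits}}

\begin{proof}[Proof of Proposition~\ref{prop:circuits}]
Write $A=A(H(\Gamma))$. A marked vertex has degree one, so its tetrahedron lies in $\supp(\hat x)$ exactly when its arc lies in $\supp(x)$. By Observation~\ref{obs:kernel}, the circuits therefore correspond to the nonzero flows of minimal support. In the support of a flow, no unmarked vertex has degree one. So a nonempty support contains a cycle or a path joining two marked vertices, and each of these supports a flow that is unique up to a scalar. Thus there are two kinds of circuits.
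\begin{itemize}
\item A cycle with $n\le\ell+1$ edges, on which $x=\pm1$. The circuit has degree $n$.
\item A path with $n\le\ell$ edges joining two marked vertices, on which $x=\pm3$. Each of the two tetrahedra has values $\pm(1,1,1,-2)$. The circuit has $\ell_1$-norm $6n+10$, and hence degree $3n+5$.
\end{itemize}

It remains to compute the index. Let $\Lambda$ be the lattice spanned by the columns in the support of a circuit, and let $w\in\QQ\Lambda\cap\ZZ A$. Then $w$ is an integer vector supported on the vertices covered by the circuit, and $w(a')=w(a'')$ for every arc $a$. Subtracting multiples of the columns $e_a^+$, we may assume that $w(a')=w(a'')=0$.

The difference of the columns $e_a^+$ and $e_a^-$ is $\one_{\{u\}}-\one_{\{v\}}$, where $u$ and $v$ are the ends of $a$. Differences of the edges of a tetrahedron give the same vectors for any two of its four vertices. Hence $w\equiv\nu\one_{\{v\}}\pmod\Lambda$ for an integer $\nu$ and a vertex $v$ of the cycle or path. Every vector of $\ZZ A$ has coordinate sum divisible by $3$, so $3$ divides $\nu$.

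In the case of a path, $3\one_{\{v\}}$ is congruent to an edge of a tetrahedron, and so $w\in\Lambda$. In the case of a cycle, take the linear functional with value $2$ at the vertices of $\Gamma$ and $-1$ at all $a'$ and $a''$. It vanishes on $\QQ\Lambda$, so $\nu=0$ and again $w\in\Lambda$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:signed}}

\begin{proof}[Proof of Proposition~\ref{prop:signed}]
Every circuit has at most $2t$ edges. Let $u$ be primitive, and consider the multigraph of Theorem~\ref{thm:HKP}(i), which has $\|u\|_1$ edges. If it has one block, then it is a circuit and we are done. Otherwise its blocks form a tree whose leaves are odd-signed cycles, of length at least three. Root this tree at a leaf $B_0$.

For a block $B\ne B_0$, let $n(B)$ be the number of edges in $B$ and its descendants. Let $\ell(B)$ be the largest number of edges in the union of a leaf cycle at or below $B$ and a path that starts at the vertex shared by $B$ and its parent and meets this cycle only at its other end. The path may be trivial. We show by induction that $n(B)\le2^{\ell(B)}$.

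For a leaf, $n(B)=\ell(B)$. Otherwise, let $B$ have length $p\ge2$. It has at most $p-1$ children. Going around $B$ the longer way shows that each child $B'$ satisfies $3\le\ell(B')\le\ell(B)-\lceil p/2\rceil$. Since $9p/8-1\le2^{\lceil p/2\rceil}$,
\[ n(B)\le p+(p-1)2^{\ell(B)-\lceil p/2\rceil}\le\Big(\frac p8+p-1\Big)2^{\ell(B)-\lceil p/2\rceil}\le2^{\ell(B)}. \]

Let $B_1$ be the child of $B_0$, and let $p_0$ be the length of $B_0$. By Theorem~\ref{thm:HKP}(ii), $p_0+\ell(B_1)\le2t$. Therefore $\deg u\le\|u\|_1\le p_0+2^{2t-p_0}\le4^t$.
\end{proof}

\end{document}
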